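# An exact time-reversal identity for the escaping electron in strong-field ionization, and its consequences for tunnel exit time and momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the part of the wave function that a laser pulse removes from the atomic ground state, traced back into the pulse by the exact dynamics. We prove that this escaping packet, once normalized, has exactly the same time-reversal asymmetry as the full wave function. The identity holds for the full Coulomb problem at every intensity and Keldysh parameter. For a symmetric pulse with depletion probability $P$, it gives the packet in closed form from the wave function at the peak. Any exit time that changes sign under time reversal is then distributed symmetrically about the peak to within $\sqrt P$, and this bound is sharp. The escaping part carries only the fraction $P$ of the current at the peak, so the familiar non-zero exit momentum is an effect of its interference with the surviving part. We derive initial conditions for trajectories from the packet, and a rule that assigns a starting time to a detected momentum without approximating the Coulomb force.

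---

Trajectory models of attosecond physics begin by placing an electron at the end of a tunnel [1,2]. When it appears there, and how fast it moves, remain disputed. Calculations that probe the wave function near the exit find a delayed flux and a non-zero flow momentum [3,4], and some measurements have been read in the same way [5]. Classical backpropagation [6], Coulomb-corrected attoclock theory [7], the response of the yield to field variations [8] and an experiment on atomic hydrogen [9] find little or no delay. Strong-field expansions for short-range potentials reconcile these findings by distinguishing an exit delay from an asymptotic one, and trace both to reflections under the barrier [10–12]. The most recent of them treats a one-dimensional delta potential in the nonadiabatic regime [13]. For hydrogen at Keldysh parameter $\gamma\approx1$, Hack *et al.* [14] found numerically that tunneling and over-the-barrier currents interfere. They proposed to start classical trajectories on the quantum momentum function, and recovered starting times from final momenta by an approximate iteration. All of these conclusions rest on simulations, truncated expansions or models of the data.

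In this Letter, we derive an exact relation between the two objects examined in this debate, the full wave function and its escaping part. It applies without approximation to the Hamiltonian and pulse of Ref. [14], and extends to elliptical polarization and many-electron targets. The tools are unitarity and time reversal, as in Watson's final-state theorem [15], but the transition need not be weak. To our knowledge, the resulting identity for the escaping electron and the bounds that follow from it are new. Atomic units are used throughout.

The Hamiltonian, in dipole approximation and length gauge, is

$$
H(t)=\tfrac12\mathbf p^2+V(r)-f(t)\,z,\qquad V(r)=-1/r. \tag{1}
$$

The laser force $f$ is real, continuous and zero for $|t|\ge t_f$, but otherwise arbitrary. The pulse of Ref. [14] is $f=F\cos^2(\pi t/3T)\cos(2\pi t/T+\phi)$ with $t_f=3T/2$, if time is counted from its center ($t=165$ there).

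Let $\Psi(t)$ be the solution that starts in the ground state at $-t_f$, and $\Phi(t)$ the solution that ends in it at $+t_f$. Their overlap $b=\langle\Phi|\Psi\rangle$ is constant in time, and we choose phases so that $b\geq0$. The ground state is depleted with probability $P=1-b^2$, and we assume $0<P<1$. The decomposition

$$
\Psi(t)=b\,\Phi(t)+\sqrt P\,\Psi_e(t) \tag{2}
$$

defines the normalized *escaping packet* $\Psi_e$, which is orthogonal to $\Phi$. At $t_f$, the second term is everything outside the ground state: all photoelectrons, and any population of excited states. At earlier times it is this remainder, propagated backwards exactly. We write $\varrho=|\Psi\rangle\langle\Psi|$ and $\varrho_e=|\Psi_e\rangle\langle\Psi_e|$. Complex conjugation is denoted by $K$, and a tilde marks quantities for the reversed pulse $\tilde f(t)=f(-t)$.

Our main result is that, *for every pulse and at every instant*,

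$$
\varrho_e(t)-K\tilde\varrho_e(-t)K\;=\;\varrho(t)-K\tilde\varrho(-t)K\;\equiv\;D(t), \tag{3}
$$

*where $D$ has rank two and non-zero eigenvalues $\pm\sqrt P$.*

To prove this, note that if $\chi(t)$ solves the Schrödinger equation with force $\tilde f$, then $K\chi(-t)$ solves it with force $f$. The ground state is real, so this operation exchanges the two boundary conditions. Up to constant phases,

$$
K\tilde\Psi(-t)=\Phi(t),\qquad K\tilde\Phi(-t)=\Psi(t).
$$

Hence $\tilde P=P$, which is the usual microreversibility. Moreover, $K\tilde\Psi_e(-t)$ is the normalized component of $\Phi$ orthogonal to $\Psi$, namely $\Phi_\perp=(\Phi-b\Psi)/\sqrt P$ up to a phase. The pairs $\{\Phi,\Psi_e\}$ and $\{\Psi,\Phi_\perp\}$ are orthonormal bases of the same plane, so

$$
|\Phi\rangle\langle\Phi|+|\Psi_e\rangle\langle\Psi_e|
=|\Psi\rangle\langle\Psi|+|\Phi_\perp\rangle\langle\Phi_\perp| .
$$

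Rearranging gives Eq. (3) with $D=|\Psi\rangle\langle\Psi|-|\Phi\rangle\langle\Phi|$. This operator is traceless and $\mathrm{tr}\,D^2=2(1-b^2)=2P$, which fixes its eigenvalues and completes the proof.

For the Wigner functions reduced to the polarization axis, Eq. (3) reads

$$
W_e(z,p,t)-\tilde W_e(z,-p,-t)=W(z,p,t)-\tilde W(z,-p,-t). \tag{4}
$$

It also bounds all probabilities. Let an operator $0\le E\le1$ describe any measurement outcome, so that $KEK$ describes the time-reversed outcome. Then

$$
\big|\mathrm{tr}[E\varrho_e(t)]-\mathrm{tr}[KEK\,\tilde\varrho_e(-t)]\big|=|\mathrm{tr}\,ED|\le\min\{\sqrt P,\;w\}, \tag{5}
$$

where $w$ is the larger of the two corresponding probabilities in the *full* wave functions. The first bound follows from the eigenvalues of $D$, and is attained when $E$ projects on one of its two eigenvectors. The second holds because, by Eq. (3), $\mathrm{tr}\,ED$ is a difference of two numbers in $[0,w]$.

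This explains why the two kinds of calculation disagree. In the full wave function, an event outside the atom has a small probability $w$. An asymmetry of size $w$ is then an effect of order one in conditional quantities, such as the flow momentum. The escaping packet has the same asymmetry, but its total probability is one.

The argument needs no detail of Eq. (1). Consider any atom or molecule with an antiunitary reversal operation $\Theta$ that preserves its ground level, and let this level be $g$-fold degenerate and uniformly populated. Let $\Pi$ and $\Pi'$ be its projector, propagated from $-t_f$ and from $+t_f$ respectively, and put $D=\Pi-\Pi'$. The escaping state is

$$
\varrho_e=\frac{(1-\Pi')\,\Pi\,(1-\Pi')}{gP},\qquad gP=g-\mathrm{tr}\,\Pi\Pi'=\tfrac12\mathrm{tr}\,D^2 .
$$

Reversal exchanges $\Pi$ and $\Pi'$. Expanding the products gives

$$
(1-\Pi')\Pi(1-\Pi')-(1-\Pi)\Pi'(1-\Pi)=\Pi-\Pi'-\Pi\Pi'\Pi+\Pi'\Pi\Pi'=D^3,
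$$

a relation from the algebra of two projections [16]. Therefore

$$
\varrho_e(t)-\Theta^{-1}\tilde\varrho_e(-t)\,\Theta=\frac{2D^3}{\mathrm{tr}\,D^2}. \tag{6}
$$

Probabilities in these two states differ by at most $\mathrm{tr}|D|^3/\mathrm{tr}\,D^2\le\|D\|$. For projectors of equal finite rank, $\|D\|=\|(1-\Pi')\Pi\|=\sqrt{P_{\max}}$, where $P_{\max}$ is the largest depletion of any state in the level. An attoclock pulse with $f_z$ even and $f_x$ odd is its own reverse when $\Theta$ includes the reflection $x\to-x$. For the pulse of Ref. [14], reversal maps $\phi$ to $-\phi$. Equation (5) thus relates these two carrier-envelope phases, and bounds the asymmetry of a phase-averaged ensemble.

We now return to hydrogen and take $f$ even, as in the main case $\phi=0$ of Ref. [14]. Then $\Phi(t)$ is proportional to $\Psi^*(-t)$. Choose the global phase of $\Psi$ so that $\int\Psi(0)^2\,d^3r$ is positive. With this choice $\Phi(t)=\Psi^*(-t)$, and

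$$
b=\int\Psi(0)^2\,d^3r,\qquad
\Psi_e(t)=\frac{\Psi(t)-b\,\Psi^*(-t)}{\sqrt P}. \tag{7}
$$

The first formula is a pulsed version of the doubling rule for autocorrelation functions [17]. The second yields the escaping packet near the peak without any backpropagation.

Write $\Psi(0)=u+iv$ with $u$ and $v$ real. The real and imaginary parts of the formula for $b$, together with normalization, give $\langle u|v\rangle=0$, $\|u\|^2=(1+b)/2$ and $\|v\|^2=(1-b)/2$. Equation (7) becomes

$$
\Psi_e(0)=\lambda u+\frac{i}{\lambda}\,v,\qquad
\lambda^2=\frac{1-b}{1+b}=\frac P4+O(P^2). \tag{8}
$$

The first term has weight $(1-b)/2\approx P/4$. Apart from this admixture, *the escaping electron at the field peak is the standing wave* $\mathrm{Im}\,\Psi(0)$, suitably normalized.

Equation (8) identifies the interference behind the exit momentum. The current $\mathbf j=u\nabla v-v\nabla u$ is unchanged by $(u,v)\to(\lambda u,v/\lambda)$. The normalized packet and the full wave function therefore have identical currents at the peak, while $\Phi(0)=\Psi^*(0)$ has the opposite one. The decomposition (2) splits the current at every point as

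$$
\mathbf j=\underbrace{P\,\mathbf j}_{\text{escaping}}\;\underbrace{-\,(1-P)\,\mathbf j}_{\text{surviving}}\;+\;\underbrace{2(1-P)\,\mathbf j}_{\text{interference}} . \tag{9}
$$

The same splitting holds for every energy-resolved pathway. Indeed, $H(0)$ commutes with $K$, so its spectral projectors act separately on $u$ and $v$, and Eq. (8) holds within each energy window. Ref. [14] compares the tunneling, over-the-barrier and sharp-energy currents at the peak. The escaping part carries exactly the fraction $P$ of each of them, and of each cross term between them.

Let $j(z)$, $\rho_u(z)$ and $\rho_v(z)$ be the transverse integrals of $j_z$, $u^2$ and $v^2$. The quantum momentum function of Ref. [14] is $q=j/(\rho_u+\rho_v)$. That of the escaping packet, and its mean momentum, are

$$
q_e=\frac{\rho_u+\rho_v}{\lambda^2\rho_u+\lambda^{-2}\rho_v}\;q,\qquad
\langle p_z\rangle_e=\int j\,dz=\frac{d\langle z\rangle_\Psi}{dt}\bigg|_{t=0}. \tag{10}
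$$

Wherever $\rho_u$ and $\rho_v$ are comparable, $q_e$ is smaller than $q$ by a factor of order $P$. As an illustration only, take the quasistatic outgoing wave $\mathrm{Bi}(-x)+i\,\mathrm{Ai}(-x)$ of a short-range atom, with $x=(2F)^{1/3}(z-z_{\rm exit})$. Its flow momentum at the exit is $q\approx0.63\,(2F)^{1/3}$. There $\rho_u=3\rho_v$, so Eq. (10) gives $q_e\approx Pq$.

Next we bound the tunneling delay of the packet. Consider any measurement on $\Psi_e(0)$ whose result $\tau$ changes sign under time reversal. Its outcome operators then satisfy $KE_BK=E_{-B}$ for every set $B$ of times.

One example is to sample $(\mathbf r,\mathbf p)$ from the Husimi function and follow the Newtonian trajectory in the full laser and Coulomb fields. The result $\tau$ is the time nearest to zero at which the longitudinal velocity vanishes. Ties are split evenly, and trajectories without such a time form a separate outcome. The condition holds because $K$ maps the coherent state at $(\mathbf r,\mathbf p)$ to the one at $(\mathbf r,-\mathbf p)$, whose trajectory is the time reverse. The criteria of minimal speed and of closest approach work equally well.

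For all such measurements, Eq. (5) gives

$$
\big|\mathrm{Prob}_e(\tau\in B)-\mathrm{Prob}_e(-\tau\in B)\big|\le\sqrt P . \tag{11}
$$

If only events outside a radius $r_0$ are counted, the difference is also at most the population of $\Psi(0)$ outside $r_0$.

Mean values obey a similar bound. Let $O$ be self-adjoint with $KOK=-O$, and let $\Psi_e(0)=X+iY$ lie in its domain, with $X=\lambda u$ and $Y=v/\lambda$. Since $O$ maps real functions to imaginary ones,

$$
\langle O\rangle_e=2\,\mathrm{Re}\langle X|\,iO\,Y\rangle,\qquad
\langle O^2\rangle_e=\|OX\|^2+\|OY\|^2 .
$$

By the Schwarz inequality, $|\langle O\rangle_e|$ is at most $2\|X\|\|OY\|$ and at most $2\|Y\|\|OX\|$. Thus

$$
\langle O^2\rangle_e\ge\tfrac14\langle O\rangle_e^2\left(\|X\|^{-2}+\|Y\|^{-2}\right).
$$

Inserting $\|X\|^2=(1-b)/2$ and $\|Y\|^2=(1+b)/2$ gives $\langle O\rangle_e^2\le P\langle O^2\rangle_e$, or

$$
|\langle O\rangle_e|\le\sqrt{\frac{P}{1-P}}\;\Delta_eO . \tag{12}
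$$

Equality holds for $O=D(0)$. The bound covers the longitudinal momentum. It also covers any bounded $\tau$ as above, because $O=\int\tau\,dE_\tau$ satisfies $O^2\le\int\tau^2dE_\tau$.

The mean delay is therefore at most about $\sqrt P$ times the temporal blur. Where $P$ is exponentially small in $1/F$, so is their ratio. No Coulomb, polarization or nonadiabatic correction of power-law size can then delay the packet.

We next obtain initial conditions for trajectories. The quantum momentum function is a poor choice for this packet, since it omits the momentum spread of a standing wave. For any state with reduced density $\rho(z)$,

$$
\int\Psi^*\partial_z\Psi\,d^2r_\perp=\tfrac12\rho'+i\rho q .
$$

The Schwarz inequality, followed by integration over $z$, gives the familiar estimate

$$
\langle p_z^2\rangle-\int\rho\,q^2\,dz\;\ge\;\frac14\int\frac{\rho'^{\,2}}{\rho}\,dz>0 .
$$

An ensemble placed on $q$ at one instant thus has the right mean momentum but too small a variance. A uniform force preserves this deficit, so the error survives even when the Coulomb force is absent.

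We condition on momentum instead, as in the momentum-space form of causal quantum mechanics [18]. Define

$$
n(p,t)=\int W_e\,dz,\qquad Z(p,t)=\frac1{n(p,t)}\int z\,W_e\,dz . \tag{13}
$$

Trajectories start at $t=0$ from $(Z(p,0),p)$ with the non-negative weight $n(p,0)$. Both functions follow from $\Psi(0)$ through Eq. (8), with no choice of exit point or launch surface.

In a uniform force this ensemble has no error. Let $\ddot a=f$ and $a(0)=\dot a(0)=0$. The Wigner function then obeys $W_e(z+pt+a,\,p+\dot a,\,t)=W_e(z,p,0)$. Integrating against $1$ and $z$ gives

$$
n(p+\dot a,t)=n(p,0),\qquad Z(p+\dot a,t)=Z(p,0)+pt+a .
$$

The Newtonian trajectories reproduce $n$ and remain on the curve $Z$ at all times. Near the peak, the one with momentum $p$ turns at $t_s\approx-p/f(0)$. A spread of momenta at the peak and a spread of exit times at zero velocity are thus two descriptions of one ensemble.

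A delay can still be inferred for two further reasons, and both can be bounded. The first is selection. A projection that discards a fraction $\eta$ of the packet moves the normalized state by the trace distance $\sqrt\eta$. The bound (11) then becomes $\sqrt P+2\sqrt\eta$. This applies to the removal of excited bound states, which need not be a small effect in linear polarization. Ref. [14] also selects positive final momentum. For its pulse $\int_0^{t_f}f\,dt=0$, so without the Coulomb force this keeps exactly the trajectories with $p>0$ at the peak. Those start early by construction.

The second reason is an imperfect model. Suppose the state at a detection time $t_d$ is traced back with a Hamiltonian $H_m$. By Duhamel's formula, the result differs from $\Psi_e(0)$ in norm by at most

$$
\xi=\int_0^{t_d}\|(H-H_m)\Psi_e(t)\|\,dt ,
$$

and the bound (11) becomes $\sqrt P+2\xi$. For a short-range atom analyzed with Volkov states, $\xi$ measures the packet's remaining contact with the core. At small $P$, an appreciable asymmetry of the detected spectrum must come from this term. This is consistent with the rescattering origin of the weak-field delay reported in Ref. [13].

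Finally, we assign a starting time to a detected momentum while keeping the Coulomb force exactly. We use quantile motion [19] in momentum space. Put $G(p,t)=\int_p^\infty n(p',t)\,dp'$, and define $p_\alpha(t)$ by $G(p_\alpha,t)=\alpha$ for $0<\alpha<1$. With $\alpha$ uniformly distributed, these curves reproduce the exact momentum distribution at every instant.

Let $\theta$ be the step function. The Heisenberg equation gives $\partial_tG=fn+J$, where $J(p,t)=\langle i[V,\theta(p_z-p)]\rangle_e$. Wherever $n>0$ and the derivatives exist,

$$
\dot p_\alpha=f(t)+\frac{J(p_\alpha,t)}{n(p_\alpha,t)},\qquad
\int J\,dp=-\langle\partial_zV\rangle_e . \tag{14}
$$

These are the flow lines of the exact momentum-space current, with $J/n$ the momentum-resolved Coulomb force. For $V=0$ they reduce to the Newtonian trajectories above.

A flow line has zero velocity when $\mathcal N(t)\equiv G(0,t)$ equals $\alpha$. The line that reaches momentum $p_d$ at time $t_d$ therefore started at the solution $t_s$ of

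$$
\mathcal N(t_s)=G(p_d,t_d). \tag{15}
$$

The solution is unique on any interval where $\mathcal N$ increases strictly through this value. The left side follows from $\Psi$ near the peak by Eq. (7).

The right side is measurable. As $t_d\to\infty$, the momentum distribution of the continuum part converges to the detected one, by Coulomb asymptotic completeness [20]. The cross term with the excited bound part vanishes, because the continuum part tends weakly to zero while the bound part stays in a compact set. If the bound part has weight $\eta$, then $G(p_d,t_d)$ equals, to within $\eta$, the fraction of detected electrons with $p_z>p_d$.

Time zero can be calibrated without computing any wave function. Equation (5) with $E=\theta(p_z)$ gives

$$
|\mathcal N(t)+\mathcal N(-t)-1|\le\sqrt P,\qquad
\big|\mathcal N(0)-\tfrac12\big|\le\tfrac12\sqrt P . \tag{16}
$$

Suppose $\mathcal N$ has slope at least $m>0$ on a symmetric interval that contains the starting times considered. The median flow line then starts within $\sqrt P/2m$ of the peak. The lines of ranks $\alpha$ and $1-\alpha$ start at mirror times, with $|t_s(\alpha)+t_s(1-\alpha)|\le\sqrt P/m$. Neither statement requires a model of the Coulomb deflection.

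In conclusion, the normalized escaping packet and the full wave function have the same time-reversal asymmetry, exactly and for every pulse. For symmetric pulses this gives the packet in closed form and identifies the interference responsible for the non-zero quantum momentum function. It also bounds the packet's delay and mean momentum sharply in terms of the depletion. The initial conditions (13) are exact in a uniform force, and Eq. (15) inverts the exact momentum flow with no iteration or Coulomb approximation.

The results have definite limits. The bounds are most informative at small depletion, and they concern the packet before any further selection. They do not exclude a delayed flux in the full wave function. The starting times of Eq. (15) belong to flow lines, which cannot cross and need not coincide with Newtonian orbits during rescattering. We have not bounded the error of Newtonian propagation through the Coulomb field. Equations (7)–(10) can be checked directly on any existing numerical solution for a symmetric pulse.
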